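\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[Sequences which avoid collinear points]{Density of integer sequences whose graphs \\ avoid collinear points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pomerance proved the following analogue of Szemer\'edi's theorem: if $a_1<a_2<\cdots$ is a set of integers of positive upper density, then arbitrarily many of the points $(n,a_n)$ are collinear. We determine the critical exponent in this theorem. The conclusion holds as soon as $\liminf a_n/(n\log n)=0$, and for every $\epsilon>0$ it fails for some sequence with $a_n=O(n(\log n)^{1+\epsilon})$.

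More precisely, for each $k\geq 3$ the largest subset of $\{1,\dots,N\}$ whose graph has no $k$ collinear points has between $N/(\log N)^{1+O(1/k)}$ and $O(k^2N/\log N)$ elements. Our main examples are random discrete Moran sets, with a hole at every scale.
\end{abstract}

\maketitle

\section{Collinear points and density}

Large sets of integers are forced to contain linear structure, and one would like to know how large is large enough. The model result is Szemer\'edi's theorem \cite{Sz} on arithmetic progressions. Here we study a different kind of linear structure. The \emph{graph} of a finite or infinite set $A=\{a_1<a_2<\cdots\}$ of positive integers is the set of lattice points $(i,a_i)$. For $k\geq 3$, let
\[
c_k(N)=\max\big\{|A| : A\subseteq\{1,\dots,N\},\ \text{the graph of $A$ has no $k$ collinear points}\big\}.
\]
A theorem of Pomerance \cite{P2}, on sequences of lattice points whose steps are bounded on average, shows that $c_k(N)=o(N)$ for every $k$. He also proved that the graph of the primes contains arbitrarily many collinear points \cite{P1}. In the opposite direction, Erd\H{o}s's parabola construction (see \cite{R}) gives the sequence $pi+(i^2\bmod p)$, $0\leq i<p$, for each prime $p$, and hence $c_3(N)\geq c\sqrt N$. We know of no better published estimates for fixed $k$.

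Our aim is to find the true rate in Pomerance's theorem. We show that the extremal density is a power of $1/\log N$ for every $k$, and that this power tends to $1$ as $k\to\infty$. Progressions behave quite differently: the density of a set without three-term progressions decays faster than any power of $\log N$ \cite{KM}.

Most earlier quantitative work concerns lattice paths with bounded steps, where $k$ has to grow with the length of the path. Gerver and Ramsey \cite{GR} showed that a north-east path with no $k$ collinear vertices has length $\exp(O(k^4))$, and Gerver \cite{G} constructed such paths of length $\exp(c(\log k)^2)$. Korsky \cite{K} recently improved these bounds to $\exp(O(k^2))$ and $\exp(ck^{1/3})$. Moreira and Richter \cite{MR} extended Pomerance's theorem, in qualitative form, to higher dimensions.

Our approach resembles the work of Fraser, Saito and Yu \cite{FSY} on sets which avoid approximate arithmetic progressions. They use the pigeonhole principle to find a hole in such a set at every scale, and iterate to bound its dimension. They then show that a Moran set with a hole at every scale does avoid these patterns. Both halves of this scheme have counterparts here. The new difficulty is in the second half: a line can cross the graph of a Moran set many times, so the holes must be placed with all lines in mind at once.

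\section{Results for sets of integers}

We begin with the upper bound. Logarithms are natural, and $X\lesssim Y$ means that $X\leq CY$ for an absolute constant $C$.

\begin{thm}\label{upper}
For all $k\geq 3$ and $N\geq 2$,
\[
c_k(N)\leq 220\,k^2\,\frac{N}{\log N}.
\]
\end{thm}

The short proof is in Section \ref{proofupper}. It adapts the density increment which Korsky \cite{K} used for lattice paths, and we claim little novelty for it. Our main theorem says that the power of the logarithm is optimal as $k\to\infty$.

\begin{thm}\label{main}
There is an absolute constant $N_0$ such that, for all $k\geq 1000$ and $N\geq N_0$,
\[
c_k(N)\geq \frac{N}{(\log N)^{1+900/k}(\log\log N)^7}.
\]
\end{thm}

This is proved in Section \ref{proofmain}. The estimate is uniform in $k$, so for $k$ of order $\log\log N$ the two theorems agree up to a power of $\log\log N$. Small values of $k$ need a different construction, given in Section \ref{proofthree}.

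\begin{thm}\label{three}
There is an absolute constant $c>0$ such that $c_3(N)\geq cN/(\log N)^{14}$ for all $N\geq 2$.
\end{thm}

Since $c_k(N)\geq c_3(N)$, it follows that there is an absolute constant $C$ such that, for every fixed $k\geq 3$ and all large $N$,
\[
\frac{N}{(\log N)^{1+C/k}}\ \leq\ c_k(N)\ \leq\ 220\,k^2\,\frac{N}{\log N}.
\]
We have not optimised the constants. Section \ref{discussion} describes what these bounds leave undecided.

\subsection{Infinite sequences}

The finite estimates identify the critical growth exponent for infinite sequences.

\begin{cor}\label{infinite}
If $a_1<a_2<\cdots$ are positive integers and $\liminf a_n/(n\log n)=0$, then their graph contains $k$ collinear points for every $k$. On the other hand, for each $\epsilon\in(0,1)$ there is such a sequence with $a_n=O(n(\log n)^{1+\epsilon})$ whose graph has at most $4000/\epsilon$ points on any line.
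\end{cor}

\begin{proof}
If there are no $k$ collinear points, then Theorem \ref{upper} with $N=a_n$ gives $a_n\geq n\log n/(220k^2)$ for $n\geq 2$. This proves the first statement.

For the second, put $k=\lceil 1000/\epsilon\rceil$, $n_r=\lceil\exp(8^r)\rceil$ and $\Lambda_r=\lceil 8^{(1+\epsilon)r}\rceil$. For all $r$ beyond some $r_0$, Theorem \ref{main} with $N=n_r^2$ gives $m\geq 2N/\Lambda_r$ integers $e_1<\dots<e_m$ in $[1,N]$ whose graph has no $k$ collinear points. Choose $u$ to maximise $e_u-\Lambda_ru$. Then $u-1\leq N/\Lambda_r\leq m/2$, so we may define
\[
b^{(r)}_i=e_{u+i}-e_u+\Lambda_ri\qquad(1\leq i\leq n_r).
\]
This sequence is increasing and satisfies $\Lambda_ri\leq b^{(r)}_i\leq 2\Lambda_ri$. Its graph has no $k$ collinear points, because shears preserve lines. Let $a_i=b^{(r)}_i$, where $r\geq r_0$ is least with $i\leq n_r$, and call these indices $i$ the $r$th section. Since $\Lambda_{r+1}\geq 4\Lambda_r$, the sequence $(a_i)$ is increasing, and $a_i=O(i(\log i)^{1+\epsilon})$.

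Take three points of the graph in sections $r',r,r''$ with $r'+2\leq r\leq r''-2$. Their indices grow by factors of at least $10$. Hence the chord joining the first two has slope less than $3\Lambda_r$, and the chord joining the last two has slope greater than $15\Lambda_r$. A line therefore meets at most four sections, and contains at most $4(k-1)$ points.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{proofupper}

Suppose that the graph of $\{a_1<\dots<a_n\}\subseteq\{1,\dots,N\}$ has no $k$ collinear points. The \emph{slope} of an interval of indices $[u,v]$ is $s=(a_v-a_u)/(v-u)$. We claim that if $\ell=v-u\geq 12k$, then $[u,v]$ has a subinterval of length at least $\ell/3$ and slope at most $s-1/(96k^2)$.

By Dirichlet's theorem there are integers $p,q$ with $1\leq q\leq 4k$ and $|qs-p|\leq 1/(4k)$. The middle third of $[u,v]$ contains at least $\ell/4$ indices $i$. Let $E$ be the maximum over these of $|e_i|$, where $e_i=a_i-a_u-s(i-u)$. Partition these indices according to the value of the integer $qa_i-pi$. The values lie in an interval of length $2qE+\ell/(12k)$, and each class has fewer than $k$ members. Therefore
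\[
\frac{\ell}{4}\leq k\Big(2qE+\frac{\ell}{12k}+1\Big)\leq 8k^2E+\frac{\ell}{6},
\]
so $E\geq\ell/(96k^2)$. If $e_i=-E$ then $[u,i]$ is the required subinterval, and if $e_i=E$ then $[i,v]$ is.

If $n-1\leq 12k\sqrt N$, the theorem is immediate from $\log N\leq\sqrt N$. Otherwise, starting from $[1,n]$, we can apply the claim at least $\log N/(2\log 3)$ times. Slopes are positive, so
\[
\frac{N}{n-1}\geq\frac{\log N}{192k^2\log 3},
\]
and the theorem follows.

\section{Proof of Theorem \ref{main}}\label{proofmain}

We first build an increasing function $f$, linear apart from jumps, whose range is a Moran set with $T$ levels. Each level of holes lowers the slope of $f$ by one. A line is thus nearly parallel to the graph at only a few levels, and afterwards it can cross the graph again only by passing through a hole. We place the holes so that this happens rarely. Finally we round a multiple of $f$ to integers at random.

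We use the Lov\'asz local lemma in the following form. See \cite[Chapter 5]{AS} for the first assertion and \cite[Theorem 2.1]{HSS} for the second.

\begin{lma}\label{LLL}
Consider finitely many `bad' events, each determined by a finite set of variables from an independent family. Write $A\sim B$ if $A$ and $B$ share a variable. Suppose there are weights $x_A\in[0,1)$ with $\Prob(A)\leq x_A\prod_{B\sim A}(1-x_B)$ for every bad event $A$, where $B$ runs over bad events. Then with positive probability no bad event occurs. Moreover, any event $E$ determined by finitely many of the variables satisfies
\[
\Prob(E\mid\text{no bad event occurs})\leq\Prob(E)\prod_{B\sim E}(1-x_B)^{-1}.
\]
\end{lma}

We also use the symmetric form \cite[Chapter 5]{AS}. The first conclusion holds if each bad event has probability at most $p$ and shares variables with at most $D$ bad events (itself included), where $epD\leq 1$.

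Throughout this section $k\geq 1000$, the integer $T$ is larger than a suitable absolute constant, and
\[
K=\lceil\log T\rceil,\quad \eta=1/K,\quad n=K^T,\quad \ell_j=K^{T-j},\quad \sigma=\lceil K^6T^{900/k}\rceil\leq T.
\]

\subsection{A random Moran construction}

Let $Y_0=\emptyset$. Suppose that $1\leq j\leq T$ and that $Y_{j-1}\subset\mathbb{R}$ is $\ell_j$-separated. Write $\ell=\ell_j$, and divide $\mathbb{R}$ into \emph{blocks} $I_b=[bK\ell,(b+1)K\ell)$, $b\in\Z$. The variables of \emph{level $j$} are the pairs $\omega_b=(\beta_b,\zeta_b)$, where $\beta_b$ is uniform on the left half of $I_b$, $\zeta_b$ is uniform on $[0,\ell)$, and all of these are independent. Put
\[
P_j=\bigcup_{b\in\Z}(\zeta_b+\ell\Z)\cap[\beta_b+\ell,\beta_{b+1}),
\]
and call the $b$th set in this union the $b$th \emph{group}. For $x\in P_j$, let $\gamma(x)$ be the distance to the preceding point of $P_j$. Then $\gamma(x)=\ell$ unless $x$ is the first point of a group, in which case $\ell\leq\gamma(x)\leq 3\ell$. The points of $P_j\cap I_b$ and their values of $\gamma$ are determined by $\omega_{b-1}$ and $\omega_b$.

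If a point of $P_j$ is at distance less than $\eta\ell$ from a point of $Y_{j-1}$, move it onto that point. Let $P_j^*$ be the resulting set and let $Y_j=Y_{j-1}\cup P_j^*$. Then $Y_j$ is $\eta\ell_j$-separated, so the construction can continue. Define
\[
\psi_j(x)=x-\max\{x'\in P_j^*:x'\leq x\}\in[0,4\ell_j),\qquad f_j(x)=3Tx-\sum_{i=1}^j\psi_i(x).
\]
The function $f_j$ is right-continuous, has upward jumps at the points of $Y_j$, and has slope $3T-j$ elsewhere. Also
\begin{equation}\label{tail}
0\leq f_j-f_{j'}\leq 5\eta\ell_j\qquad(0\leq j\leq j'\leq T).
\end{equation}

\subsection{Crossings of a line}

The \emph{height} of a positive rational $t=p/q$, in lowest terms, is $H(t)=\max(p,q)$. Let $\Theta$ be the set of positive rationals of height at most $n^3$. For $t\in\Theta$ put
\[
g_j(x)=f_j(x)-tx,\qquad d_j=t-3T+j,
\]
so that $g_j$ has slope $-d_j$ off $Y_j$. Let $j_0=j_0(t)$ be the least integer $j\geq0$ with $d_j\geq 1$; it may exceed $T$. For an interval $J$, let $\mu_j(J)$ be the Lebesgue measure of $\{x\in[0,n]:g_j(x)\in J\}$. We say that $g_j$ \emph{jumps over} $y$ at $x\in Y_j$ if $g_j(x-)\leq y\leq g_j(x)$.

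The levels up to $j_0$ are controlled however the holes are placed.

\begin{lma}\label{early}
Let $j\leq j_0$ and $j\leq j'\leq T$. For any interval $J$, the set of $x\in[0,n]$ such that $[g_{j'}(x-),g_{j'}(x)]$ meets $J$ has diameter at most $|J|+5K^2\ell_j$.
\end{lma}

\begin{proof}
If $j\leq 2$ then $n\leq K^2\ell_j$. Otherwise $d_{j_0}<2$, so $d_{j-3}<-1$ and $g_{j-3}$ increases at rate at least $1$. If $x<x'$ lie in the set, then \eqref{tail} gives
\[
x'-x\leq g_{j-3}(x'-)-g_{j-3}(x)\leq|J|+5\eta\ell_{j-3}.\qedhere
\]
\end{proof}

For the later levels we fix a budget. Put $u=30K^2\log(TH(t))$ and
\[
B_{j_0}=7K^3,\qquad B_j=B_{j-1}+(1+17\eta)\frac{B_{j-1}}{d_{j-1}}+u\qquad(j_0<j\leq T).
\]
With $r=j-j_0\geq1$ we have $d_{j-1}\geq r$, and therefore
\[
\frac{B_j}{r+1}\leq\frac{B_{j-1}}{r}\Big(1+\frac{17\eta}{r+1}\Big)+\frac{u}{r+1}.
\]
Since $\sum_{r=1}^T1/(r+1)\leq 2K$, it follows that $B_j/(r+1)\leq e^{34}(7K^3+2Ku)$. Hence, for $j_0\leq j\leq T$,
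\begin{equation}\label{budget}
B_j/d_j\lesssim K^3\log(TH(t)),\qquad B_j\lesssim TK^3\log(TH(t))\lesssim T^2K^4.
\end{equation}

For $j>j_0$ and $y\in\eta\ell_j\Z$ let
\[
W_j(t,y)=\#\{x\in P_j\cap[0,n]:0\leq g_{j-1}(x)-y\leq\gamma(x)+7\eta\ell_j\}.
\]
We call level $j$ \emph{good} if $W_j(t,y)\leq B_j-B_{j-1}$ for all $t\in\Theta$ with $j_0(t)<j$ and all $y\in\eta\ell_j\Z$.

\begin{lma}\label{cross}
Suppose that levels $1,\dots,j$ are good, where $0\leq j\leq T$. Let $t\in\Theta$ and let $J$ be an interval.
\begin{enumerate}
\item If $j\geq j_0$, then $\mu_j(J)\leq B_j|J|/d_j$.
\item If $|J|\leq 12\ell_j$, then $\{x\in[0,n]:g_j(x)\in J\}$ can be covered by $T^3$ intervals of length $\eta\ell_j$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Fix $y\in\mathbb{R}$. We count the points of $[0,n]$ at which $g_j$ jumps over $y$. By Lemma \ref{early} and the separation of $Y_{j_0}$, at most $6K^3$ of them lie in $Y_{j_0}$. Any other such point $x$ lies in $Y_i\setminus Y_{i-1}$ for some $i$ with $j_0<i\leq j$. Then $x\in P_i$, the function $g_{i-1}$ is continuous at $x$, $\psi_i(x)=0$, and $\psi_i(x-)\leq\gamma(x)+\eta\ell_i$. By \eqref{tail},
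\[
g_{i-1}(x)-\gamma(x)-6\eta\ell_i\leq g_j(x-)\leq y\leq g_j(x)\leq g_{i-1}(x).
\]
So $x$ is counted by $W_i(t,y')$, where $y'$ is the largest point of $\eta\ell_i\Z$ not exceeding $y$. In total there are at most $B_j-1$ jumps over $y$.

Since $g_j$ is strictly decreasing between jumps, any two solutions $x<x'$ of $g_j=y$ have a jump over $y$ in $(x,x']$. There are thus at most $B_j$ solutions in $[0,n]$. Integrating over $y\in J$ proves (1).

(2) For $j\leq j_0$ this follows from Lemma \ref{early}. For $j>j_0$, take a maximal $\eta\ell_j$-separated subset of the set in question, with $m$ points. Each of these is an endpoint of an open interval of length $\delta=\eta\ell_j/(3d_j)$ on which $g_j$ is linear, and hence within $\ell_j$ of $J$. These intervals are disjoint, and all but two lie in $[0,n]$. By (1) we get $(m-2)\delta\leq 14\ell_jB_j/d_j$, so $m\lesssim KB_j\lesssim T^2K^5$. The set is covered by $2m\leq T^3$ intervals of length $\eta\ell_j$.
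\end{proof}

\begin{lma}\label{good}
Fix levels $1,\dots,j-1$ and suppose that they are good. Then level $j$ is good with positive probability. Moreover, if $E$ is determined by $v$ of the variables of level $j$, then $\Prob(E\mid\text{level $j$ is good})\leq 2^v\Prob(E)$.
\end{lma}

\begin{proof}
Write $\ell=\ell_j$. Fix $t$ with $j_0(t)<j$ and $y\in\eta\ell\Z$, and write $W=W_j(t,y)$ and $H=H(t)$. Conditioning on the $\beta_b$ shows that a measurable set $S$ contains on average at most $|S|/\ell$ points of $P_j$. The first point of the $b$th group lies in $[\beta_b+\ell,\beta_b+2\ell)$, and a given point belongs to one of these intervals with probability at most $2\eta$. So $S$ contains on average at most $2\eta|S|/\ell$ first points. By Lemma \ref{cross}(1),
\[
\E W\leq\big(1+7\eta+2\eta(3+7\eta)\big)\frac{B_{j-1}}{d_{j-1}}\leq(1+15\eta)\frac{B_{j-1}}{d_{j-1}}.
\]
Each block contributes at most $K$ to $W$. The contributions of the even blocks are independent, as are those of the odd blocks. With $\lambda=1/(2K^2)$, the Cauchy--Schwarz inequality and convexity give
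\[
\E e^{\lambda W}\leq\exp\Big(\frac{e^{\eta}-1}{2K}\,\E W\Big)\leq\exp\big(\lambda(1+\eta)\E W\big).
\]
As $(1+\eta)(1+15\eta)\leq1+17\eta$, the bad event $\{W>B_j-B_{j-1}\}$ has probability at most $e^{-\lambda u}=(TH)^{-15}$. We give it weight $(TH)^{-10}$.

Only blocks containing a point $x\in[0,n]$ with $0\leq g_{j-1}(x)-y\leq 4\ell$ can contribute to $W$. Call these blocks relevant, and discard the events with no relevant block. By Lemma \ref{cross}(2) there are at most $2T^3$ relevant blocks, so the bad event is determined by at most $4T^3$ variables.

Conversely, on a given block $g_{j-1}$ has at most $K+1$ linear pieces, each with range of length at most $HK\ell$. The block is therefore relevant for $\lesssim K^3H$ values of $y$. At most $2H$ rationals have height $H$, so the total weight of the bad events involving any one variable is
\[
\lesssim K^3\sum_{H\geq1}H^2(TH)^{-10},
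\]
which is less than $T^{-9}$. Since $(TH)^{-15}\leq(TH)^{-10}(1-4T^3T^{-9})$, Lemma \ref{LLL} applies and gives both assertions.
\end{proof}

From now on we choose the levels in order, each one conditioned to be good.

\subsection{Lines of large height}

The estimates \eqref{budget} deteriorate as the height grows. Lines of large height contain few lattice points, however, and the remaining randomness lets us exploit this.

Let $R=\ell_{j+1}$, where $0\leq j<T$. A point $(x,y)\in\Z^2$ is \emph{$R$-close} if $1\leq x<n$ and
\[
|y-\sigma f_j(x)|\leq 6\sigma R.
\]
This depends only on levels $1,\dots,j$. An $\ell_{j+2}$-close point is also $\ell_{j+1}$-close. All close points lie in $\Omega=\Z^2\cap([1,n]\times[-n^2,n^2])$, and $|\Omega|\leq 3n^3$.

In the rest of this section, \emph{line} means a line of positive rational slope, and its height is the height of that slope. If a line of slope $\theta$ contains two points of $\Omega$, then $\theta/\sigma\in\Theta$. We call a set of points \emph{$\rho$-spread} if their first coordinates differ pairwise by at least $\rho$.

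Let $R_0$ be the least power of $K$ with $R_0\geq T^{40}$. In the next two lemmas, $R\geq R_0$ is a power of $K$ and $R^2=\ell_{j+1}$ for some $j\geq0$.

\begin{lma}\label{survive}
Conditionally on levels $1,\dots,j$, the probability that all points of a given $R^3$-spread set $S$ are $R$-close is at most $R^{-0.9|S|}$.
\end{lma}

\begin{proof}
Let $i>j$ and fix the levels before $i$. For $(x,y)$ to be $\ell_{i+1}$-close, $\psi_i(x)$ must lie in a prescribed interval of length $12\eta\ell_i$. If $x$ lies in the block $I_b$ of level $i$, then $x-\psi_i(x)$ is within $\eta\ell_i$ of a point of group $b-1$ or $b$. So $\zeta_{b-1}$ or $\zeta_b$ must lie in a prescribed arc of length $14\eta\ell_i$ modulo $\ell_i$. Before conditioning on goodness, this has probability at most $28\eta$.

Since $R^3\geq 2K\ell_i$, different points of $S$ involve different variables. By Lemma \ref{good}, all of them are $\ell_{i+1}$-close with probability at most $(112\eta)^{|S|}\leq K^{-0.9|S|}$. Now multiply these bounds over the $\log_KR$ levels $i$ with $R\leq\ell_{i+1}<R^2$.
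\end{proof}

\begin{lma}\label{spacing}
Let $L$ be a line of height at least $R^{10}$. Then $L$ contains at most $R^{0.1}$ points which are $R^2$-close, and any $m$ of these include an $R^3$-spread subset of size $\lceil m/2\rceil$.
\end{lma}

\begin{proof}
We claim that if three such points have first coordinates $x<x'<x''$, then $x''-x\geq R^3$. Let $p/q$ be the slope of $L$ in lowest terms. The claim is clear if $q\geq R^3$. Otherwise $p/q\geq R^7$, so
\[
f_j(x')-f_j(x)\geq R^7(x'-x)/\sigma-12R^2\geq R^6(x'-x).
\]
If $(x,x']$ contained no point of any $P_i^*$ with $\ell_i\geq R^5$, then the left side would be at most $3T(x'-x)+5R^5$, which is too small. So $(x,x']$ contains such a point, and likewise so does $(x',x'']$. Distinct points of this kind are at least $\eta R^5\geq R^3$ apart, which proves the claim.

Taking alternate points gives the second assertion. For the first, apply Lemma \ref{cross}(2) with $t=p/(q\sigma)$. The first coordinates are covered by $T^3$ intervals of length $R^2$, and by the claim each contains at most two of them. Finally, $2T^3\leq R^{0.1}$.
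\end{proof}

Call a line \emph{$R$-rich} if it contains at least $120$ points which are $R$-close.

\begin{lma}\label{rich}
With positive probability, both of the following hold.
\begin{enumerate}
\item Every line of height at least $R_0^{10}$ contains fewer than $2T$ points which are $R_0$-close.
\item Every $z\in\Omega$ lies on at most $R_0^{21}$ lines which are $R_0$-rich.
\end{enumerate}
\end{lma}

\begin{proof}
At most $9n^6$ lines pass through two points of $\Omega$. By Lemmas \ref{survive} and \ref{spacing} with $R=R_0$, statement (1) fails with probability at most
\[
9n^6\big(R_0^{0.1}R_0^{-0.9}\big)^T\leq 9K^{6T}T^{-32T}<1/4.
\]

For (2), let $R$ run through those terms of $R_0,R_0^2,R_0^4,\dots$ which are at most $\ell_1$. Let $\mathcal{P}(z,R)$ be the statement that $z$ lies on at most $R^{21}$ lines which are $R$-rich. For the largest $R$ this always holds, because then $R^{21}\geq|\Omega|$.

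Now let $R^2=\ell_{j+1}$, fix levels $1,\dots,j$, and suppose that $\mathcal{P}(z,R^2)$ holds. At most $R^{20}$ lines through $z$ have height less than $R^{10}$. Consider the other $R^2$-rich lines through $z$. A \emph{witness} is an $R^3$-spread set of $60$ points on one of these lines, all $R^2$-close and different from $z$. It \emph{survives} if all its points are $R$-close. By Lemma \ref{spacing} there are at most $R^{42}R^6=R^{48}$ witnesses, and each of these lines which is $R$-rich carries a surviving witness.

The number of $R^2$-close points within horizontal distance $R^3$ of a given witness is at most $60(2R^3+1)(12\sigma R^2+1)<R^6$. Each of them, other than $z$, lies on at most one line through $z$. So if $R^7$ lines carry surviving witnesses, we can greedily select $R$ surviving witnesses whose union is an $R^3$-spread set of $60R$ points. By Lemma \ref{survive}, this has probability at most
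\[
(R^{48})^R\,R^{-54R}=R^{-6R}.
\]
Outside this event $\mathcal{P}(z,R)$ holds, since $R^{20}+R^7\leq R^{21}$. Summing over $z$ and $R$, statement (2) fails with probability at most $3n^3T\exp(-T^{40})<1/4$.
\end{proof}

\subsection{Choosing the integers}

Fix an outcome as in Lemma \ref{rich}, and put $M=\sigma T$. Call $(x,y)\in\Z^2$ \emph{admissible} if $1\leq x<n$ and $0\leq y-\lfloor\sigma f_T(x)\rfloor<M$. By \eqref{tail}, admissible points are $R_0$-close.

We claim that the largest number $V$ of admissible points on a line satisfies
\begin{equation}\label{V}
V\lesssim TK^5.
\end{equation}
For lines of height at least $R_0^{10}$ this is Lemma \ref{rich}(1). For any other line, of slope $\theta$ say, put $t=\theta/\sigma$, so that $H(t)\leq T^{402}$. The admissible points on the line satisfy $g_T(x)\in J$ for an interval $J$ of length $T+1$. If $T\leq j_0$, then Lemma \ref{early} shows that there are $\lesssim T$ of them.

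If $T>j_0$, then each such integer $x$ is an endpoint of an open interval of length $\delta=\min(\eta/3,T/d_T)$ on which $g_T$ is linear, and hence within $T$ of $J$. These intervals are disjoint and lie in $[0,n]$. By Lemma \ref{cross}(1) and \eqref{budget}, their number is at most
\[
\frac{(3T+1)B_T}{\delta d_T}\lesssim\frac{KTB_T}{d_T}+B_T\lesssim TK^5.
\]
This proves \eqref{V}.

Now let $\xi_1,\dots,\xi_{n-1}$ be independent and uniform on $\{0,\dots,M-1\}$, and put
\[
a_x=\lfloor\sigma f_T(x)\rfloor+\xi_x.
\]
Since $f_T(x+1)-f_T(x)\geq 2T$, this sequence is strictly increasing. For each set of $k$ admissible points on a line, the bad event that all of them belong to the graph has probability $M^{-k}$. Such a line is $R_0$-rich, and $R_0^{21}\leq T^{841}$. Each variable $\xi_x$ is therefore involved in at most $MT^{841}V^{k-1}$ bad events. By \eqref{V} and the choice of $\sigma$ we have $V/M\leq T^{-900/k}/2$, and so
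\[
e\cdot M^{-k}\cdot kMT^{841}V^{k-1}\leq ek\,2^{1-k}\,T^{841-900(k-1)/k}\leq 1.
\]
The symmetric local lemma yields a choice of the $\xi_x$ for which the graph has no $k$ collinear points.

By \eqref{tail}, $a_{n-1}-a_1\leq 4\sigma T(n-2)$. Given a large $N$, take $T=\lceil\log N\rceil$ and $m=\lfloor(N-1)/(8\sigma T)\rfloor\leq n-2$. By averaging, some $m$ consecutive gaps of the sequence have total length at most $8\sigma Tm\leq N-1$. After translating the corresponding terms, we obtain
\[
c_k(N)\geq m+1\geq\frac{N-1}{8\sigma T}\geq\frac{N}{(\log N)^{1+900/k}(\log\log N)^7},
\]
which completes the proof.

\section{Proof of Theorem \ref{three}}\label{proofthree}

Here we can afford to lose powers of $T$, so a simpler random function suffices. The function and the first step of Lemma \ref{pivot} are continuous versions of those in \cite{K}. What we add is a bound for the number of nearly collinear triples through each point, which allows the local lemma to remove all of them.

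Let $T$ be large, and now put $n=2^T$ and $\sigma=9T^{13}$. For each dyadic interval $I\subseteq[0,n]$ of length at least $1$, let $U_I$ be uniform on $[0,1]$, independently. The function
\[
F(x)=\sum_IU_I\,|I\cap[0,x]|
\]
has slopes in $[0,T+1]$. Call $(x,y)\in\Z^2$ \emph{admissible} if $1\leq x\leq n$ and $0\leq y-\lfloor\sigma F(x)\rfloor<\sigma$. Admissible points lie in $\Omega=\Z^2\cap([1,n]\times[0,n^2])$, and any two of them satisfy
\begin{equation}\label{cone}
|y-y'|\leq 2\sigma T\max(1,|x-x'|).
\end{equation}
In this section all lines are non-vertical.

\begin{lma}\label{pivot}
Let $z_i=(x_i,y_i)\in\Omega$ for $0\leq i\leq m$, and put $r_i=\max(1,\min_{i'<i}|x_i-x_{i'}|)$ for $i\geq1$. The probability that all the $z_i$ are admissible is at most $\prod_{i=1}^m32/r_i$.
\end{lma}

\begin{proof}
Consider consecutive elements $x<x'$ of the set $\{x_0,\dots,x_m\}$. Admissibility confines $F(x')-F(x)$ to an interval of length $4$. The interval $[x,x']$ contains one of our dyadic intervals $I$ with $|I|\geq(x'-x)/4$, and $U_I$ affects no other such difference. Conditioning on all the remaining variables bounds the probability by the product of $16/(x'-x)$ over consecutive pairs.

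Now insert the $x_i$ one at a time. A repeated value does not change this product, and a new extreme value multiplies it by $16/r_i$. A value which splits a gap into parts $r\leq r'$ multiplies it by $16(r+r')/(rr')\leq 32/r$.
\end{proof}

\begin{lma}\label{triples}
With positive probability, every line contains fewer than $T^3$ admissible points, and every admissible point lies on fewer than $\sigma T^7$ lines which contain two further admissible points.
\end{lma}

\begin{proof}
By Lemma \ref{pivot}, with the points in increasing order, the expected number of sets of $T+1$ admissible points on a given line is at most $n(32T)^T$. A line with $T^3$ admissible points contains at least $(T^2/2)^T$ such sets. So the first statement fails with probability at most $|\Omega|^2n(64/T)^T$, which tends to $0$.

For the second, fix $z\in\Omega$. Consider sequences of $T$ distinct lines through $z$, each with a chosen pair of further points of $\Omega$. We bound the expected number of sequences in which $z$ and all the chosen points are admissible, summing the bound of Lemma \ref{pivot} over one pair at a time. Only configurations satisfying \eqref{cone} need be counted.

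Let $S$ consist of $z$ and the points of the earlier pairs, so that $|S|\leq 2T$. For $w\in\Omega$, let $r(w)$ be the larger of $1$ and the horizontal distance from $w$ to $S$, and let $q(w)$ be the denominator of the slope from $z$ to $w$. List the next pair as $z',z''$ with $r(z')\geq r(z'')$, and let $x',x''$ be their first coordinates. This pair contributes a factor
\[
\lesssim\frac{1}{r(z')\min(r(z''),|x'-x''|)}.
\]
Put $w=z''$ if the minimum is $r(z'')$, and $w=z'$ otherwise. The first coordinates of the lattice points on the line through $z$ and $w$ form a progression with difference $q(w)$. Summing over the other point of the pair, we find in either case that the total contribution of all pairs is
\begin{equation}\label{sum}
\lesssim\sum_w\frac{T}{r(w)}\Big(\frac{1}{r(w)}+\frac{T}{q(w)}\Big).
\end{equation}

Classify the points $w$ by a horizontally nearest point of $S$ and by the power of two $\rho$ with $\rho\leq r(w)<2\rho$. There are $\lesssim T^2$ classes, and by \eqref{cone} each has $\lesssim\sigma T\rho^2$ members. Again by \eqref{cone}, only $\lesssim\sigma Tq$ slopes with denominator $q$ occur. For $q<\rho$, each of them accounts for $\lesssim\rho/q$ members of the class. Within one class, therefore,
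\[
\sum_w\frac{1}{q(w)}\lesssim\sigma T\rho+\sum_{q<\rho}\sigma Tq\cdot\frac{\rho}{q}\cdot\frac1q\lesssim\sigma T^2\rho.
\]
Each class thus contributes $\lesssim\sigma T^4$ to \eqref{sum}, and the whole sum is $\lesssim\sigma T^6$.

The expected number of sequences is consequently at most $(C\sigma T^6)^T$ for an absolute constant $C$. If $z$ is admissible and lies on $\sigma T^7$ lines of the stated kind, then there are at least $(\sigma T^7/2)^T$ sequences. So the second statement fails with probability at most $|\Omega|(2C/T)^T$, which also tends to $0$.
\end{proof}

Fix $F$ as in Lemma \ref{triples}. For each $x\in\{1,\dots,n\}$ choose one of the $\sigma$ admissible points $(x,y_x)$, uniformly and independently. A collinear triple of admissible points is chosen with probability $\sigma^{-3}$, and each $x$ is involved in at most $\sigma\cdot\sigma T^7\cdot T^6$ such triples. Since $3eT^{13}\leq\sigma$, the symmetric local lemma gives a choice with no collinear triple.

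The sequence $a_x=y_x+\sigma x$ is strictly increasing, its gaps are $\lesssim T^{14}$, and its graph has no three collinear points. For large $N$ we take $T=\lceil\log_2N\rceil$, keep the terms with $a_x<a_1+N$, and translate. Adjusting $c$ covers the remaining $N$, and the theorem is proved.

\section{Further work and open questions}\label{discussion}

Our results give
\[
\lim_{k\to\infty}\ \limsup_{N\to\infty}\ \frac{\log(N/c_k(N))}{\log\log N}=1,
\]
and the same holds with $\liminf$ in place of $\limsup$. They do not determine the exponent for any single value of $k$.

\begin{ques}
For fixed $k\geq3$, is there a number $\alpha_k$ such that $c_k(N)=N/(\log N)^{\alpha_k+o(1)}$? Is it greater than $1$?
\end{ques}

If $\alpha_3$ exists, then it lies in $[1,14]$. In our construction each point lies on many lines which are each fairly unlikely to contain $k$ points, and the loss $T^{O(1/k)}$ pays for their number. Removing it seems to require some algebraic structure.

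Corollary \ref{infinite} also leaves a narrow range of growth rates undecided. Erd\H{o}s's reciprocal sum condition falls inside this range, which suggests the following problem.

\begin{ques}
If $a_1<a_2<\cdots$ are positive integers with $\sum 1/a_n=\infty$, must their graph contain arbitrarily many collinear points?
\end{ques}

A bound $c_k(N)=O_k(N/(\log N)^{1+\delta_k})$ with $\delta_k>0$ for every $k$ would give a positive answer. By Theorem \ref{main}, any such bound must have $\delta_k=O(1/k)$.

\end{document}
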